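\documentclass{iopart}
\usepackage{iopams}
\usepackage{amstext}

\def\Omg{\hat\Omega}
\def\muu{\mu_{\rm u}}
\def\G{\Gamma}
\def\d{{\rm d}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\newcommand{\question}[2]{\vspace{0.1in}\hrule
\begin{itemize}\item[#1:] #2\end{itemize}\noindent Answer: }

\begin{document}

\title[Pulsar distances and cosmic variance]{Answers to further questions about the Hellings and Downs curve: pulsar distances remove the cosmic variance floor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{indented}
\item[]
\end{indented}

\begin{abstract}
Interference between gravitational-wave (GW) sources makes the pulsar-averaged correlation in any one universe differ from the Hellings and Downs curve. For the best existing estimators, this ``cosmic variance'' has a floor, set by the number of GW frequencies, that cannot be lowered by adding pulsars. We show that the floor disappears if the pulsar distances are known. The reason is an exact identity: in every universe, the pulsar-averaged correlation is a weighted volume integral of the squared GW strain, which the pulsar terms measure. This gives an estimator that converges to the Hellings and Downs curve in a single universe of interfering sources, yet is unbiased for every homogeneous background, whatever its polarizations or dispersion relation. For a Gaussian background of frequency $f$, and enough noisy pulsars within a distance $L$, the fractional variance can be brought down to $(2\pi fL)^{-2}$. We prove that this is asymptotically optimal, including the constant, unless the number of pulsars is exponentially large in $fL$. A second estimator removes the floor for continuous spectra at fixed observation time. These are results of principle, derived for arrays far denser than our Galaxy provides.
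\end{abstract}

\section{Introduction}
\label{s:intro}

The evidence for nanohertz gravitational waves (GWs) reported by pulsar timing arrays (PTAs), for example in~\cite{NG}, rests on comparing pulsar-pair correlations with the Hellings and Downs curve~\cite{HD,Gair}
\be
\muu(\gamma)=\sum_{l\ge2}(2l+1)c_lP_l(\cos\gamma),\qquad c_l=\frac{(l-2)!}{(l+2)!}.
\ee
Here $\gamma$ is the angle between two pulsars on the sky.

In their list of frequently asked questions, Romano and Allen~\cite{FAQ} ask whether an ideal PTA of the distant future would recover this curve exactly. They show that the pulsar-averaged correlation does so if the GW sources do not interfere. Sources that share a frequency produce a deviation which survives even with infinitely many noise-free pulsars. Its mean square is the {\it cosmic variance}~\cite{RH,Allen}.

The strongest improvement so far comes from combining frequencies optimally~\cite{AR,PC}. For infinitely many pulsars and unit squared strain, Allen and Romano~\cite[Eq.~(7)]{AR} obtain
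\be
\label{e:floor}
\sigma^2=\frac{1}{N_{\rm freq}}\sum_{l\ge2}(2l+1)c_l^2P_l^2(\cos\gamma),
\ee
where $N_{\rm freq}$ is the effective number of signal-dominated frequency bins. Recent work continues to treat cosmic variance as a floor~\cite{HYS,Iso}, and as a fundamental limit on telling general relativity (GR) from its alternatives~\cite{BWH}.

The derivation of \eref{e:floor} uses the ``long-arm'' approximation, in which the pulsar terms act as independent noise. Their effect at finite distance has been calculated for the mean correlation~\cite{Hu} and for the variance of the ordinary pulsar average~\cite{BN,BWH}. Known distances also sharpen the angular resolution of a PTA~\cite{BP}, out to multipoles $l\approx2\pi fL$ for GW frequency $f$ and pulsar distance $L$~\cite{AK}. None of these papers uses the distances to cancel the cosmic variance.

Here we do so. For sources of a single frequency, as in the model of~\cite{FAQ}, and $N$ noisy pulsars within a distance $L$, our main result is that the smallest variance of an unbiased estimator is
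\be
\label{e:main}
\sigma^2_{\rm min}=\frac{\mu^2+o(1)}{(2\pi fL)^2}\qquad\text{as } fL\to\infty .
\ee
Here $\mu$ is the average of $\muu$ over an angular bin, which may be as narrow as desired. We assume a Gaussian ensemble, and that $N$ grows faster than $(fL)^5$ but more slowly than exponentially. For several frequencies, $f^2$ is replaced by $\sum_jf_j^2$. Unlike \eref{e:floor}, this tends to zero at fixed $N_{\rm freq}$.

The general strategy has precedents. Sampling remote regions to get around cosmic variance was proposed for the microwave background by Kamionkowski and Loeb~\cite{KL}, and spatial averaging of a GW background is mentioned, without an estimator, in~\cite{BWH}. Subtracting a zero-mean statistic that shares the fluctuations of an estimator is the standard method of {\it control variates}, a relative of sample-variance cancellation~\cite{Seljak}. The new results are the statistic that does this exactly for a PTA, the sharp limit \eref{e:main}, and the extension to continuous spectra.

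\subsection{Questions about cosmic variance and pulsar distances}

\begin{enumerate}
\item[Q1:] Do the pulsar terms reveal how our Universe departs from the Hellings and Downs curve?
\item[Q2:] Can the curve be recovered exactly in one universe whose sources interfere?
\item[Q3:] Has the answer been built into the estimator?
\item[Q4:] How much variance remains?
\item[Q5:] Does this work with a finite number of noisy pulsars?
\item[Q6:] Could another estimator do better?
\item[Q7:] Are pulsars close to Earth essential?
\item[Q8:] What if the spectrum is continuous and the observation time is short?
\end{enumerate}

\subsection{Outline}

Sections~\ref{s:single} and~\ref{s:pairs} give the response at arbitrary arm length and the two averages that we need. \Sref{s:answers} answers the questions; Q4, Q5 and Q6 together prove \eref{e:main}. \Sref{s:summary} summarizes the results and their limitations.

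We set the speed of light and the angular frequency $2\pi f$ to one, so the array has radius $X\equiv2\pi fL$. Pulsar positions are assumed to be known exactly. Plain angle brackets denote ensemble averages. The letter $C$ stands for constants that are independent of $X$, $N$ and the signal and noise amplitudes, but may depend on the angular bin and other fixed weight functions. A quantity is $O(X^{-\infty})$ if it falls faster than every power of $X$.

\section{Single pulsar response}
\label{s:single}

\subsection{Redshift response as a function of pulsar position}

Place Earth at the origin and a pulsar at $\vec x=r\hat p$. In synchronous coordinates, any small metric perturbation produces the redshift~\cite{FAQ}
\be
\label{e:Zt}
Z(t,\vec x)=\frac12\hat p^i\hat p^j\int_0^r\d s\,\dot h_{ij}(t-s,s\hat p).
\ee
Until Q8 we take one frequency, commensurate with the observation time, and write $h_{ij}=\sqrt2\,\Re[\rme^{\rmi t}H_{ij}(\vec x)]$ and $Z(t,\vec x)=\sqrt2\,\Re[\rme^{\rmi t}Z(\vec x)]$. The time-averaged product of two redshifts is then $\Re[Z(\vec x_a)Z^*(\vec x_b)]$.

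An ideal array with known distances measures $Z(\vec x)$ throughout a volume. It therefore also measures
\be
\label{e:psi}
\psi(\vec x)\equiv-2\rmi r^2\rme^{\rmi r}\,\partial_rZ(\vec x)=x^ix^jH_{ij}(\vec x),
\ee
where the equality follows from \eref{e:Zt}. In effect, two nearby pulsars on one line of sight form a ``short-arm'' detector located at $\vec x$, since their Earth terms cancel.

\subsection{The spherical wave expansion}

In GR, $H_{ij}=\sum_{A=+,\times}\int\d\Omg\,H_A(\Omg)e^A_{ij}(\Omg)\rme^{-\rmi\Omg\cdot\vec x}$, with the polarization tensors of~\cite{FAQ}. We consider both finite sets of point sources and the {\it Gaussian ensemble}, for which
\be
\langle H_A(\Omg)H^*_{A'}(\Omg')\rangle=\frac{h^2}{4\pi}\delta_{AA'}\delta^2(\Omg,\Omg'),
\qquad\langle H_AH_{A'}\rangle=0 .
\ee
The squared strain of one point source is $h^2=(|H_+|^2+|H_\times|^2)/2$.

For a source on the $z$-axis, $\psi=r^2\sin^2\theta\,(H_+\cos2\phi+H_\times\sin2\phi)\,\rme^{\rmi r\nu}$ with $\nu=\cos\theta$, up to a sign convention for $H_\times$. Differentiating $\rme^{\rmi r\nu}=\sum_l(2l+1)\rmi^lj_l(r)P_l(\nu)$ twice with respect to $\nu$ gives
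\be
\label{e:plane}
r^2\sin^2\theta\,\rme^{\rmi r\nu}=-\sum_{l\ge2}(2l+1)\rmi^lj_l(r)\,(1-\nu^2)P_l''(\nu).
\ee
Rotations do not mix different $l$, so for any set of sources
\be
\label{e:modes}
\psi=-\sum_{lm}\frac{\rmi^l}{\sqrt{c_l}}\,a_{lm}j_l(r)Y_{lm}(\hat p),
\qquad S_l\equiv\frac{1}{2l+1}\sum_m|a_{lm}|^2 .
\ee
The $Y_{lm}$ are real spherical harmonics with unit mean square, and from now on sums over $l$ start at $2$.

For one source, \eref{e:plane} and $\int_{-1}^1\d\nu\,[(1-\nu^2)P_l'']^2=2/[(2l+1)c_l]$ give $S_l=h^2$ for every $l$. The average of $|\psi|^2$ over a sphere is then $8h^2r^4/15$, which yields the sum rule
\be
\label{e:sumrule}
\sum_l(2l+1)\,j_l^2(r)/c_l=8r^4/15 .
\ee
In the Gaussian ensemble, rotational invariance makes the $a_{lm}$ independent complex Gaussians, and the single-source normalization fixes their variance to be $h^2$. The $S_l$ are therefore independent, with
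\be
\label{e:Sl}
\langle S_l\rangle=h^2,\qquad{\rm Var}\,S_l=h^4/(2l+1).
\ee

Integrating \eref{e:psi} gives the familiar expansion~\cite{BN,PC}
\be
\label{e:T}
\fl\quad Z=\sum_{lm}a_{lm}{\cal T}_l(r)Y_{lm}(\hat p),\qquad
{\cal T}_l(r)=-\frac{\rmi^{l+1}}{2\sqrt{c_l}}\int_0^r\d s\,\rme^{-\rmi s}\frac{j_l(s)}{s^2}.
\ee
The integral out to infinity equals $2\rmi^{1-l}c_l$~\cite[Eq.~(33)]{PC}, so ${\cal T}_l(\infty)=\sqrt{c_l}$. This is the Earth term. To bound the pulsar term, integrate $j_l(s)=\frac12(-\rmi)^l\int_{-1}^1\d\nu\,P_l\rme^{\rmi s\nu}$ by parts. The total variation of $P_l$ is at most $2l$, so $|j_l(s)|\le(l+1)/s$ and
\be
\label{e:Tbound}
|{\cal T}_l(r)-\sqrt{c_l}|\le\frac{l+1}{4\sqrt{c_l}\,r^2}.
\ee

\section{Pulsar-pair correlations}
\label{s:pairs}

\subsection{Pulsar averaging}

Describe an angular bin by a smooth window $B(\nu)\ge0$, where $\nu=\cos\gamma$ and $\frac12\int_{-1}^1B\,\d\nu=1$. Its Legendre coefficients $B_l=\frac12\int_{-1}^1BP_l\,\d\nu$ fall faster than any power of $l$. The binned Hellings and Downs curve is $\mu=\sum_l(2l+1)c_lB_l$.

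Let the pulsars fill the ball $r\le X$ uniformly. By \eref{e:T} and the addition theorem, the average over all pairs $ab$ is
\be
\label{e:Gamma}
\G\equiv\bigl\langle B(\hat p_a\cdot\hat p_b)Z(\vec x_a)Z^*(\vec x_b)\bigr\rangle_{ab}=\sum_l(2l+1)d_lS_l ,
\ee
where $d_l=|\overline{\cal T}_l|^2B_l$ and $\overline{\cal T}_l$ is the average of ${\cal T}_l$ over the ball. The average of $r^{-2}$ is $3/X^2$. Hence \eref{e:Tbound} shows that $d_l$ falls faster than any power of $l$, uniformly for $X\ge1$, and that
\be
\label{e:muX}
\mu_X\equiv\sum_l(2l+1)d_l\quad\text{satisfies}\quad|\mu_X-\mu|\le C/X^2 .
\ee
The last bound also holds for $X<1$, because $\langle\G\rangle=h^2\mu_X$ and $\langle|Z|^2\rangle\le4h^2/3$ at every distance.

From \eref{e:Sl}, the variance of $\G$ tends to
\be
\label{e:cosmic}
\sigma^2_{\rm cosmic}=h^4\sum_l(2l+1)c_l^2B_l^2
\ee
as $X\to\infty$. For a narrow bin, this is \eref{e:floor} with $N_{\rm freq}=1$.

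\subsection{Volume averaging}

Let $Q(r)$ be a real, smooth, rapidly decreasing and spherically symmetric weight. Define
\be
I[Q]\equiv\int\d^3x\,Q\,|\psi|^2,\qquad M_n\equiv\int\d^3x\,Q\,r^n .
\ee
The three-dimensional Fourier transform of $Q$ is
\be
\label{e:Taylor}
\tilde Q(s)=\int\d^3x\,Q\,j_0(sr)=M_0-\frac{M_2}{6}s^2+\frac{M_4}{120}s^4-\cdots .
\ee
We use the identity $j_l^2(r)=\frac12\int_{-1}^1\d\nu\,P_l(\nu)j_0(r\sqrt{2-2\nu})$, familiar from the Born approximation~\cite[Sec.~10.60]{DLMF}. With \eref{e:modes} it gives
\be
\label{e:I}
\fl\quad I[Q]=\sum_l(2l+1)\frac{q_l}{c_l}S_l,\qquad
q_l\equiv\int\d^3x\,Qj_l^2=\frac12\int_{-1}^1\d\nu\,P_l(\nu)\,\tilde Q(\sqrt{2-2\nu}).
\ee
The sum rule \eref{e:sumrule} justifies exchanging the sum and the integral (almost surely, in the Gaussian case). So $\G$ and $I[Q]$ are linear combinations of the same numbers $S_l$.

\section{Answers to the questions}
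\label{s:answers}

\question{Q1}{Do the pulsar terms reveal how our Universe departs from the Hellings and Downs curve?}
Yes. There is a weight $Q_0$, independent of the sources, such that in every universe governed by GR
\be
\label{e:identity}
\G=I[Q_0].
\ee

To construct it, define on $[-1,1]$ the function
\be
g(\nu)=\sum_l(2l+1)c_ld_l\left[P_l(\nu)-1-P_l'(1)(\nu-1)\right].
\ee
Since $|P_l^{(n)}|\le l^{2n}$, every derivative of $g$ is bounded uniformly in $X\ge1$. Extend $g$ smoothly to $\nu<-1$ so that it vanishes for $\nu\le-2$. Seeley's continuous linear extension operator~\cite{Seeley}, followed by a cutoff, does this while keeping the bounds uniform. Now set $\tilde Q_0(s)=g(1-s^2/2)$, that is,
\be
Q_0(r)=\frac{1}{2\pi^2r}\int_0^\infty\d s\,s\sin(sr)\,g(1-s^2/2).
\ee
The transform is smooth and compactly supported in three dimensions, so $Q_0$ decreases faster than any power of $r$, uniformly in $X$.

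For $l\ge2$ the Legendre coefficients of $g$ are $q_l=c_ld_l$. Comparing \eref{e:I} with \eref{e:Gamma} proves \eref{e:identity}. We will also need the moments of $Q_0$. Because $P_l''(1)=1/(8c_l)$, we have $g(1)=g'(1)=0$ and $g''(1)=\mu_X/8$. Then \eref{e:Taylor} gives
\be
\label{e:moments}
M_0=M_2=0,\qquad M_4=15\mu_X/8 .
\ee

Physically, interfering sources fill space with a pattern of strong and weak strain. The pulsar average depends on the part of that pattern near Earth, and the pulsar terms measure this part separately.

\question{Q2}{Can the curve be recovered exactly in one universe whose sources interfere?}
Yes, in the limit of a large array. We subtract the volume average near Earth, and put in its place an average over the whole array that has the same mean.

First confine $Q_0$ to the array. Let $\chi$ be a smooth cutoff, equal to one for $r\le1/4$ and zero for $r\ge1/2$. For $n,n'\in\{0,2,4\}$, fix smooth functions $\chi_n$ supported in $r\le1/2$ with $\int\d^3x\,\chi_nr^{n'}=\delta_{nn'}$. Put
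\bea
Q_{\rm near}(r)=\chi(r/X)Q_0(r)+X^{-3}\sum_n\epsilon_n\chi_n(r/X),\\
\epsilon_n=X^{-n}\int\d^3x\,[1-\chi(r/X)]\,Q_0\,r^n=O(X^{-\infty}).\nonumber
\eea
This has exactly the moments \eref{e:moments}, and $\int\d^3x\,r^4|Q_0-Q_{\rm near}|=O(X^{-\infty})$.

Next, fix a smooth weight $K$, supported strictly inside the unit ball, with moments $M_0=M_2=0$ and $M_4=15/8$. The rescaled weight $Q_{\rm far}(r)=X^{-7}K(r/X)$ has the same three moments. Our estimator is
\be
\label{e:estimator}
\hat\G\equiv\G-I[Q],\qquad Q\equiv Q_{\rm near}-\mu_XQ_{\rm far}.
\ee
By construction, $Q$ has $M_0=M_2=M_4=0$.

In GR, \eref{e:identity} turns this into
\be
\label{e:shape}
\hat\G=\mu_X\,\hat h^2+I[Q_0-Q_{\rm near}],\qquad\hat h^2\equiv I[Q_{\rm far}].
\ee
The last term is $O(X^{-\infty})$. For a finite set of sources this holds because $|\psi|^2/r^4$ is bounded. For the Gaussian ensemble it holds in root mean square, by Minkowski's inequality and $\langle|\psi|^4\rangle^{1/2}\le h^2r^4$. Since $\hat h^2$ is the same for every angular bin, interference now affects only the overall amplitude of the curve, up to this remainder.

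Finally, take any finite set of sources with distinct directions $\Omg_n$, squared strains $h_n^2$, and arbitrary phases and polarizations. Each diagonal term of $|\psi|^2$ contributes $h_n^2$ to $\hat h^2$. After rescaling $\vec x$ by $X$, each interference term is the Fourier transform of $K$ times a quartic polynomial, evaluated at $X(\Omg_n-\Omg_m)$. It is therefore $O(X^{-\infty})$, and
\be
\lim_{X\to\infty}\hat\G=\Bigl(\sum_nh_n^2\Bigr)\mu .
\ee
This is the formula that~\cite{FAQ} obtains for sources that do not interfere. For $\hat\G$ it holds when they do.

\question{Q3}{Has the answer been built into the estimator?}
No. If the true mean correlation is some other curve, then $\hat\G$ has that other curve as its mean.

Suppose that the redshifts come from any statistically homogeneous $H_{ij}$, plus any signal that depends only on pulsar direction, such as a clock or ephemeris error. We do not assume GR, a dispersion relation, isotropy or Gaussianity. We call an estimator {\it model independent} if its mean equals $\langle\G\rangle$ in all such cases.

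A signal that depends only on direction does not contribute to $\psi$. By \eref{e:psi}, $\langle|\psi|^2\rangle=x^ix^jx^kx^n\langle H_{ij}H^*_{kn}\rangle$, and homogeneity makes the last factor constant. The spherical average is thus proportional to $r^4$. Since $M_4=0$, we obtain $\langle I[Q]\rangle=0$, so
\be
\langle\hat\G\rangle=\langle\G\rangle
\ee
exactly, for every $X$. GR is needed only to show that the variance is small.

By contrast, no model-independent estimator can beat \eref{e:cosmic} if the pulsar terms are treated as independent noise, even if it uses pairs at all angles. To see this, add to the Earth-term map an isotropic Gaussian signal of multipole $l$. This raises the variance $v_l=h^2c_l$ of $2l+1$ coefficients of the map. The Fisher information for $v_l$ is at most $(2l+1)/v_l^2$, different $l$ are independent, and $\partial\langle\G\rangle/\partial v_l=(2l+1)B_l$. The Cram\'er--Rao bound is then at least $\sum_l(2l+1)B_l^2v_l^2$, which is \eref{e:cosmic}. The gain therefore comes from the distances, and not from a weaker meaning of ``unbiased''.

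\question{Q4}{How much variance remains?}
For every $\epsilon>0$, there is a choice of $K$ for which the Gaussian ensemble gives
\be
\label{e:upper}
{\rm Var}\,\hat\G=h^4\left[\frac{{\cal A}\,\mu^2}{X^2}+O(X^{-4})\right],\qquad{\cal A}\le1+\epsilon .
\ee

By \eref{e:shape} and \eref{e:muX}, it suffices to find the variance of $\hat h^2$. Let $\Delta=\partial_\nu(1-\nu^2)\partial_\nu$, so that $\Delta(\Delta+2)P_l=P_l/c_l$ for $l\ge2$, and zero for $l=0,1$. Equations \eref{e:Sl} and \eref{e:I} and Parseval's theorem give
\be
\fl\quad{\rm Var}\,\hat h^2=h^4\sum_l(2l+1)\frac{q_l^2}{c_l^2}
=\frac{h^4}{2}\int_{-1}^1\d\nu\left[\Delta(\Delta+2)\tilde Q_{\rm far}(\sqrt{2-2\nu})\right]^2 .
\ee
In terms of $y=X\sqrt{2-2\nu}$, we have $\tilde Q_{\rm far}=X^{-4}\tilde K(y)$, $|\d\nu|=y\,\d y/X^2$, and
\be
\Delta=X^2\Delta_y-\frac{1}{4y}\partial_y\,y^3\partial_y,\qquad\Delta_y\equiv\frac1y\partial_y\,y\,\partial_y .
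\ee
The function $\tilde K$ is even, and it decreases rapidly together with all of its derivatives. Hence
\be
\label{e:A}
\fl\quad{\rm Var}\,\hat h^2=h^4\left[\frac{\cal A}{X^2}+O(X^{-4})\right],\qquad
{\cal A}=\frac12\int_0^\infty\d y\,y\,(\Delta_y^2\tilde K)^2 .
\ee

To choose $K$, let $W(\beta)$ be a smooth radial function on the plane, with compact support in $0<\beta<1$. Write $F(\beta^2)=W(\beta)/\beta^4$ and define
\be
K(r)=-\frac2\pi\int_0^\infty\d t\,F'(r^2+t^2).
\ee
This is smooth and supported strictly inside the unit ball. Its integral along a line at distance $\beta$ from the origin is $-\int_0^\infty\d u\,F'(\beta^2+u)=F(\beta^2)$. Thus $\tilde K(y)=\int\d^2\beta\,\beta^{-4}WJ_0(\beta y)$. Expanding $J_0$ and comparing with \eref{e:Taylor}, the moment conditions on $K$ become
\be
\label{e:W}
\int\d^2\beta\,\frac{W}{\beta^4}=\int\d^2\beta\,\frac{W}{\beta^2}=0,\qquad\int\d^2\beta\,W=1 .
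\ee
Moreover, $\Delta_y^2\tilde K$ is the two-dimensional Fourier transform of $W$, so Plancherel's theorem gives ${\cal A}=\pi\int\d^2\beta\,W^2$.

The constant $W=1/\pi$ on the unit disk would give ${\cal A}=1$. Approximate it in $L^2$ by a smooth $W_0$ with the required support. Fix two more such functions $W_2$ and $W_4$, with $\int\d^2\beta\,W_n\beta^{-n'}=\delta_{nn'}$ for $n,n'\in\{2,4\}$. Then
\be
W(\beta)=W_0(\beta)-\sum_{n=2,4}\eta^{n-2}\,W_n(\beta/\eta)\int\d^2\beta'\,\frac{W_0(\beta')}{\beta'^n}
\ee
satisfies the first two conditions in \eref{e:W}, and differs from $W_0$ by $O(\eta)$ in $L^2$. Taking $\eta$ small and rescaling to satisfy the third condition makes ${\cal A}$ as close to one as desired. This proves \eref{e:upper}.

\question{Q5}{Does this work with a finite number of noisy pulsars?}
Yes. Place $N$ pulsars independently and uniformly in the ball, whose volume is $V=4\pi X^3/3$. The data are ${\cal Z}_a=Z(\vec x_a)+n_a$, where the $n_a$ are independent complex Gaussian noises of variance $\sigma_{\rm n}^2>0$. Averages now include the positions and the noise. We construct a weighted sum of cross-correlations $\hat\G_N$ that is model independent and, for $N\ge V$ and large $X$, satisfies
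\be
\label{e:finiteN}
{\rm Var}\,\hat\G_N\le{\rm Var}\,\hat\G+C(h^2+\sigma_{\rm n}^2)^2\,V/N
\ee
in the Gaussian ensemble. The last term is $o(X^{-2})$ if $N/X^5\to\infty$.

The first step is to eliminate the derivative in \eref{e:psi}. Let $\kappa$ be a smooth radial function supported in the unit ball, with $\tilde\kappa(1)=1$, and replace $\psi$ by the convolution $\kappa*\psi$ in $I[Q]$. In GR this changes nothing, because \eref{e:modes} is a superposition of plane waves of unit wavenumber. In any homogeneous ensemble,
\[
(\kappa*\psi)(\vec x)=\int\d^3z\,\kappa(\vec z)\,(x-z)^i(x-z)^jH_{ij}(\vec x-\vec z)
\]
has a mean square that is a polynomial in $\vec x$ of degree at most four. Its spherical average is a combination of $1$, $r^2$ and $r^4$. Since $M_0=M_2=M_4=0$, we still have $\langle I[Q]\rangle=0$.

For large $X$, the support of $Q$ lies more than unit distance inside the array. Integrating by parts along each line of sight gives $(\kappa*\psi)(\vec x)=\int\d^3y\,k(\vec x,\vec y)Z(\vec y)$ there, with
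\be
k(\vec x,\vec y)=\frac{2\rmi}{y^2}\frac{\partial}{\partial y}\left[y^4\rme^{\rmi y}\kappa(\vec x-\vec y)\right],\qquad y=|\vec y|.
\ee
Define $w(\vec y,\vec y\,')=\int\d^3x\,Q\,k(\vec x,\vec y)k^*(\vec x,\vec y\,')$ and
\be
\label{e:GN}
\fl\quad\hat\G_N=\frac{1}{N(N-1)}\sum_{a\ne b}{\cal W}(\vec x_a,\vec x_b)\,{\cal Z}_a{\cal Z}_b^*,\qquad
{\cal W}=B(\hat p_a\cdot\hat p_b)-V^2w(\vec x_a,\vec x_b).
\ee
For a fixed GW field, the average of $\hat\G_N$ over positions and noise is $\G-I[Q]$, with the smoothed $\psi$. So $\hat\G_N$ is model independent.

The total variance is ${\rm Var}\,\hat\G$ plus the mean of the variance at fixed field. By Hoeffding's formula for U-statistics~\cite{Hoeffding}, the latter is at most $4\zeta_1/N+4\zeta_2/N^2$, where
\be
\fl\quad\zeta_1=\Bigl\langle\Bigl|\frac{{\cal Z}_a}{V}\int\d^3y\,{\cal W}(\vec x_a,\vec y)Z^*(\vec y)\Bigr|^2\Bigr\rangle,\qquad
\zeta_2=\bigl\langle|{\cal W}(\vec x_a,\vec x_b){\cal Z}_a{\cal Z}_b^*|^2\bigr\rangle .
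\ee
Now $|k|\le C(1+|\vec x|^2)$, and $k$ vanishes for $|\vec x-\vec y|>1$. Hence $w$ vanishes for $|\vec y-\vec y\,'|>2$, and
\[
|w(\vec y,\vec y\,')|\le C\,\bar Q(\vec y),\qquad
\bar Q(\vec y)\equiv\sup_{|\vec x-\vec y|\le1}(1+|\vec x|^4)|Q(\vec x)| .
\]
The near part of $\bar Q$ decreases rapidly, and the far part is $O(X^{-3})$. So $\int\d^3y\,\bar Q^2\le C$. The Cauchy--Schwarz inequality and Gaussian fourth moments then give
\bea
\zeta_1\le C(h^2+\sigma_{\rm n}^2)^2\,V^{-1}\int_{y\le X}\d^3y\,(1+V\bar Q)^2\le C(h^2+\sigma_{\rm n}^2)^2\,V,\nonumber\\
\zeta_2\le C(h^2+\sigma_{\rm n}^2)^2\Bigl(1+V^2\int\d^3y\,\bar Q^2\Bigr)\le C(h^2+\sigma_{\rm n}^2)^2\,V^2,\nonumber
\eea
which proves \eref{e:finiteN}.

\question{Q6}{Could another estimator do better?}
Not at leading order, unless $N$ is exponentially large. Fix $h^2$ and $\sigma_{\rm n}^2$, and place $N$ pulsars anywhere within $r\le X$, with $\ln N=o(X)$. Let $E$ be any estimator, quadratic or not, whose mean in the Gaussian ensemble is $h^2\mu_X$ for all $h^2$. We show that
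\be
\label{e:lower}
{\rm Var}\,E\ge h^4\,\frac{\mu^2-o(1)}{X^2}.
\ee

The data have covariance $h^2G+\sigma_{\rm n}^2\mathbf{1}$, where
\be
G_{ab}=\sum_{lm}{\cal T}_l(r_a){\cal T}_l^*(r_b)Y_{lm}(\hat p_a)Y_{lm}(\hat p_b).
\ee
If $g_1\ge g_2\ge\cdots$ are the eigenvalues of $G$, the Fisher information ${\cal F}$ for $h^2$ obeys
\be
h^4{\cal F}=\sum_i\left(\frac{h^2g_i}{h^2g_i+\sigma_{\rm n}^2}\right)^2\le\sum_i\min\left(1,\frac{h^2g_i}{\sigma_{\rm n}^2}\right).
\ee
Fix $\delta>0$ and split $G$ at $l=\Lambda\equiv\lceil(1+\delta)X\rceil$. The part with $l\le\Lambda$ has rank at most $(\Lambda+1)^2$. By Weyl's inequality, the eigenvalues of $G$ beyond that number sum to at most the trace of the other part. Therefore
\be
\label{e:Fisher}
h^4{\cal F}\le(\Lambda+1)^2+\frac{Nh^2}{\sigma_{\rm n}^2}\sum_{l>\Lambda}(2l+1)\max_{r\le X}|{\cal T}_l(r)|^2 .
\ee

For real $n\ge0$ and $0<y\le1$, Kapteyn's inequality~\cite[Sec.~10.14]{DLMF} states that
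\[
|J_n(ny)|\le\left[\frac{y\exp\sqrt{1-y^2}}{1+\sqrt{1-y^2}}\right]^n .
\]
The bracket increases with $y$ and is less than one for $y<1$. Use this for $1\le s\le X$, and use $|j_l(s)|\le s^l/(2l+1)!!$ for $s<1$. For some $\eta>0$ depending only on $\delta$, we get $|j_l(s)|/s^2\le2\rme^{-\eta l}$ whenever $l>\Lambda$ and $s\le X$. Then \eref{e:T} gives $|{\cal T}_l|\le X\rme^{-\eta l}/\sqrt{c_l}$, and the sum in \eref{e:Fisher} is less than $\rme^{-\eta X}$ for large $X$.

Since $\delta$ is arbitrary, $h^4{\cal F}\le[1+o(1)]X^2$. This holds uniformly in the positions, so it also holds if they are random. The Cram\'er--Rao inequality ${\rm Var}\,E\ge\mu_X^2/{\cal F}$ proves \eref{e:lower}.

Together, \eref{e:upper}, \eref{e:finiteN} and \eref{e:lower} prove \eref{e:main}. The lower bound allows estimators that assume GR, while $\hat\G_N$ does not assume it. Model independence thus costs nothing at leading order.

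A fixed set of commensurate frequencies $f_j$, with known relative amplitudes and independent noise, gives independent copies of this problem. Their Fisher informations add, and weighting the normalized estimators in proportion to $f_j^2$ attains the combined bound. This replaces $f^2$ by $\sum_jf_j^2$.

\question{Q7}{Are pulsars close to Earth essential?}
Not for an ideal array. Suppose that the pulsars fill only a shell $X_0<r<X$, which may be arbitrarily distant and thin. Define $\G$ and $d_l$ by averaging over this shell. Among weights $Q$ supported in the shell with $M_0=M_2=M_4=0$, the infimum of
\be
{\rm Var}\,(\G-I[Q])=h^4\sum_l(2l+1)(d_l-q_l/c_l)^2
\ee
is zero. All of these estimators are model independent, by Q3.

It suffices to show that the sequences $q_l/c_l$ are dense in the Hilbert space with squared norm $\sum_l(2l+1)e_l^2$. Suppose that a sequence $e_l$ in this space is orthogonal to all of them. The function
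\[
\Sigma(r)=\sum_l(2l+1)e_l\,j_l^2(r)/c_l
\]
is entire, because $e_l$ is bounded and $|j_l(r)|\le|r|^l\rme^{|r|}/(2l+1)!!$. It integrates to zero against every allowed $Q$, so on the shell it is a combination of $1$, $r^2$ and $r^4$. By analyticity the same is true everywhere. Since $\Sigma=O(r^4)$ at the origin, $\Sigma=8\bar e\,r^4/15$ for some constant $\bar e$.

The sum rule \eref{e:sumrule} now gives $\sum_l(2l+1)(e_l-\bar e)j_l^2/c_l=0$. The Taylor series of $j_l^2$ starts at $r^{2l}$, so $e_l=\bar e$ for all $l$ by induction. A constant sequence has finite norm only if it vanishes, which proves density.

This is consistent with Q6, because here $N\to\infty$ at fixed $X$. The argument does not bound the size of $Q$, so it does not say how many pulsars would be needed.

\question{Q8}{What if the spectrum is continuous and the observation time is short?}
The floor \eref{e:floor} can still be removed, using just one number from each pulsar. We work in the limit of infinitely many pulsars in which that floor is defined.

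Let $Z(\vec x)=\int\d t\,\varphi(t)Z(t,\vec x)$, where $\varphi$ is a real filter supported in the observation interval. Let the background be stationary, Gaussian, isotropic and unpolarized. Write its filtered spectrum as $h^2\rho(\omega)$, with $\int_0^\infty\rho\,\d\omega=1$ and $\omega$ in units of a reference value $2\pi f$. We assume that
\be
\label{e:spectrum}
\int_0^\infty\d\omega\,\rho(\omega)\,(\omega^2+\omega^{-2})<\infty .
\ee
This holds for the real or imaginary part of any Fourier coefficient, if the spectrum is integrable and has a low-frequency cutoff. We also take $B$ to vanish near $\gamma=0$ and $\pi$, and allow constants to depend on $\rho$. We construct an estimator $\hat\G_{\rm c}$ for which, in GR,
\be
\label{e:continuous}
\bigl\langle(\hat\G_{\rm c}-h^2\mu)^2\bigr\rangle\le Ch^4/X .
\ee
Its mean equals that of an ordinary pulsar average for every stationary, homogeneous and isotropic metric perturbation whose covariance is even in the time lag. This class contains independent mixtures of unpolarized tensor, vector and scalar backgrounds with any dispersion relations.

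{\it Form of the mean correlation.} Let $U=\partial_rZ$, assumed to have finite variance. By \eref{e:Zt}, $U$ is the filtered $\frac12\hat p^i\hat p^j\dot h_{ij}$ at position $\vec x$ and time $-r$. Describe a pair of points by
\[
u=rr',\qquad\tau=r-r',\qquad\xi=(1-\cos\gamma)/2,\qquad v=u\xi .
\]
Their separation $D$ satisfies $D^2=\tau^2+4v$. Let ${\cal K}(u,\tau,\xi)$ be the product $U(\vec x)U(\vec x\,')$, averaged over rigid rotations of the pair about Earth. For every ensemble in the class,
\be
\label{e:quadratic}
\langle{\cal K}\rangle=k_0(v,\tau)+\xi\,k_1(v,\tau)+\xi^2k_2(v,\tau).
\ee

To prove this, let $\hat n=(\vec x-\vec x\,')/D$, $\alpha=\hat n\cdot\hat p$, $\alpha'=\hat n\cdot\hat p'$ and $\nu=1-2\xi$. Isotropy makes $\langle{\cal K}\rangle$ a combination of $1$, $\nu^2$, $\nu\alpha\alpha'$, $(\alpha\alpha')^2$, $\alpha^2$ and $\alpha'^2$, with coefficients depending on $D$ and $\tau$. Parity-odd terms vanish because the three unit vectors are coplanar. Exchanging the two points and using evenness in $\tau$ shows that $\alpha^2$ and $\alpha'^2$ have equal coefficients. Plane geometry gives
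\[
\alpha^2+\alpha'^2=1-\nu^2+2\nu\alpha\alpha',\qquad\alpha\alpha'=(\tau^2\nu-4v\xi)/D^2 .
\]
At fixed $v$ and $\tau$, both $\nu$ and $\alpha\alpha'$ are linear in $\xi$, which proves \eref{e:quadratic}. The $k_j$ are bounded, since $\langle{\cal K}\rangle$ is bounded for all $0<\xi\le1$.

{\it Eliminating $k_1$ and $k_2$.} Let $\G_1$ be the ordinary pulsar average for the inner ball $r\le X_1\le X/4$. The fraction of its pulsars beyond radius $r$ is $m(r)=\max(0,1-r^3/X_1^3)$. Since $\d u\,\d\tau=(r+r')\,\d r\,\d r'$,
\be
\G_1=\int\d\tau\,\d u\int_0^1\d\xi\,{\cal J}B\,{\cal K},\qquad{\cal J}(u,\tau)=\frac{m(r)m(r')}{r+r'} .
\ee
Let ${\cal J}_j(u,\tau)=\int_0^1\d\xi\,\xi^{j-1}B\,{\cal J}(u/\xi,\tau)$ and $\vartheta=-u\partial_u$, and define
\bea
\lambda_0=(\vartheta+1)(\vartheta+2)\left[(\vartheta+2){\cal J}_1-(\vartheta+3){\cal J}_2\right],\nonumber\\
\lambda_1=(\vartheta+2)(\vartheta+3)\left[(\vartheta+2){\cal J}_2-(\vartheta+1){\cal J}_1\right],\\
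\Theta(u,\tau,\xi)={\cal J}B-\lambda_0-\xi\lambda_1 .\nonumber
\eea
Inside ${\cal J}_j$, the operator $\vartheta$ acts on ${\cal J}$ as $\xi\partial_\xi$, and can be moved onto $B$ by parts. So $|\lambda_0|$ and $|\lambda_1|$ are at most $C\int_0^1\d\xi\,{\cal J}(u/\xi,\tau)$. It follows that $\Theta$ involves only pairs in the inner ball, and that $\int\d\tau\,\d u\,\d\xi\,|\Theta|\le CX_1^2$.

For smooth $F$ vanishing at large argument, $\int_0^1\d\xi\,\xi^{n-1}[(\vartheta+n)F](v/\xi)=F(v)$, because the integrand is $\partial_\xi[\xi^nF(v/\xi)]$. Using this and $(\vartheta+2)^2-(\vartheta+1)(\vartheta+3)=1$, we find
\[
\int_0^1\d\xi\,\xi^{j-1}\,\Theta(v/\xi,\tau,\xi)=0\qquad\text{for } j=1,2 .
\]
Changing variables from $u$ to $v$ and inserting \eref{e:quadratic} therefore gives
\be
\label{e:Phi}
\fl\quad\Bigl\langle\int\d\tau\,\d u\,\d\xi\,\Theta\,{\cal K}\Bigr\rangle=\int\d\tau\,\d v\,\Phi\,k_0,\qquad
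\Phi(v,\tau)\equiv\int_0^1\frac{\d\xi}{\xi}\,\Theta(v/\xi,\tau,\xi).
\ee
The function $\Phi$ is supported in $|\tau|\le X_1$, $v\le X_1^2$, and $\int\d\tau\,\d v\,|\Phi|\le CX_1^2$.

{\it Measuring $k_0$ far from Earth.} Fix a smooth $\varpi$ supported in $[1/4,1/2]$, with $\int\d y\,\varpi(y)y^{-j}=\delta_{j0}$ for $j=0,1,2$. By \eref{e:quadratic},
\be
\hat k_0(v,\tau)=\int\d y\,\varpi(y)\,{\cal K}\Bigl(X^2y,\tau,\frac{v}{X^2y}\Bigr)
\ee
has mean $k_0$. On the support of $\Phi$, it uses only points with $X/4\le r<X$. Define
\be
\label{e:Gc}
\hat\G_{\rm c}=\G_1-\int\d\tau\,\d u\,\d\xi\,\Theta\,{\cal K}+\int\d\tau\,\d v\,\Phi\,\hat k_0 .
\ee
By \eref{e:Phi}, $\langle\hat\G_{\rm c}\rangle=\langle\G_1\rangle$ throughout the class.

{\it The variance in GR.} At every frequency, \eref{e:modes} shows that $U$ has no monopole or dipole. Thus $\int_0^1{\cal K}\,\d\xi=\int_0^1\xi{\cal K}\,\d\xi=0$, and the first two terms of \eref{e:Gc} cancel in every universe.

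The covariance of $U$ at frequency $\omega$ is $\omega^2$ times a phase and the sky average of a quartic polynomial in $\Omg$ multiplied by $\rme^{-\rmi\omega D\Omg\cdot\hat n}$. That average is a combination of $j_0(\omega D),\dots,j_4(\omega D)$ with bounded coefficients. Hence \eref{e:spectrum} gives $|\langle U(\vec x)U(\vec y)\rangle|\le Ch^2/|\vec x-\vec y|$.

By Isserlis's theorem, ${\rm Var}\,\hat k_0$ is a weighted integral, over two pairs of points, of products of two such covariances, each linking one pair to the other. Bound each product by half the sum of the squares. Each point of a pair is spread over the array with an absolute weight per unit volume of at most $C/X^3$, so
\be
{\rm Var}\,\hat k_0\le\frac{Ch^4}{X^6}\int_{|\vec x|,|\vec y|\le X}\frac{\d^3x\,\d^3y}{|\vec x-\vec y|^2}\le\frac{Ch^4}{X^2},
\ee
uniformly in $v$, $\tau$ and $X_1$. Minkowski's inequality gives ${\rm Var}\,\hat\G_{\rm c}\le Ch^4X_1^4/X^2$.

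The mean is $h^2\int\d\omega\,\rho\,\mu_{\omega X_1}$. By \eref{e:muX} and \eref{e:spectrum}, it differs from $h^2\mu$ by at most $Ch^2/X_1^2$. Choosing $X_1=X^{1/4}$ proves \eref{e:continuous}.

\section{Summary}
\label{s:summary}

Cosmic variance limits a PTA whose pulsar terms are treated as noise. If the distances are known, those terms measure the interference pattern responsible for the variance, and its effect can be subtracted without biasing the result toward GR. The Hellings and Downs curve can then be recovered to any accuracy in one universe, at a fixed number of frequencies and a fixed observation time. For line spectra and noisy pulsars, the floor \eref{e:floor} is replaced by the sharp limit \eref{e:main}. Its denominator $(2\pi fL)^2$ counts the GW modes to which the array responds.

Like the question raised in~\cite{FAQ}, these results concern what is possible in principle. For $f=3$~nHz and $L=1$~kpc we have $X\approx2\times10^3$, and our sufficient condition $N\gg X^5$ far exceeds the Galactic pulsar population. We have not shown that this condition is necessary, or that the rate \eref{e:continuous} is optimal. How much of the reduction survives for sparse arrays with imperfect distances remains open.

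\end{document}
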